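\documentclass[aps,pra,preprint,amsmath,amssymb]{revtex4-1}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Vex}{V_{\mathrm{ex}}}
\newcommand{\eGP}{e_{\mathrm{GP}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Av}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\avg}[1]{\langle #1\rangle}

\begin{document}

\title{Zero mode of a trapped Bose-Einstein condensate beyond the interacting zero mode approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved for a trapped dilute Bose gas that the total many-body Hamiltonian, with the counter term of the interacting zero mode formulation, has a unique self-consistent vacuum. No coupling between the zero mode and the excited modes is dropped. For a large condensate number $N$, the standard deviation of the phase is $N^{-1/3}/\sqrt2$, so that the coefficient, as well as the exponent, is independent of the trap and of the interaction. The zero mode levels are equidistant. At low temperature $T$ we obtain the exact crossover to a deviation proportional to $(T/N)^{1/4}$. When the counter term is removed, the phase diffuses on a time scale proportional to $N^{2/3}$. The results hold in the Gross-Pitaevskii limit, for general traps and for an open dense set of couplings, with no smallness condition.
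\end{abstract}

\maketitle

\section{Introduction}

A trapped Bose-Einstein condensate is well described by an order parameter obeying the Gross-Pitaevskii (GP) equation \cite{Dalfovo}. The order parameter breaks the global gauge symmetry, and its phase becomes a quantum coordinate $Q$ with a conjugate momentum $P$. In the Bogoliubov Hamiltonian this zero mode is a free particle. It has no normalizable ground state, and a prepared phase spreads in time \cite{LY,WWG}.

Nakamura, Takahashi, and Yamanaka \cite{NTY} proposed to put all the terms made of $Q$ and $P$ alone into the unperturbed Hamiltonian, together with a counter term $-\delta\mu P$. This is the interacting zero mode formulation. They found a stationary vacuum with $\Delta Q\propto N^{-1/3}$, where $N$ is the condensate number. The law rests on a Gaussian trial function, whose width has a trap-dependent coefficient, and on a numerical solution for the homogeneous system. The formulation was later extended to finite temperature and studied by numerical, variational, and WKB methods \cite{NKTY}. Both works leave out the coupling of the zero mode to the excited modes, apart from mean fields. Related squeezed states were found in single-mode models \cite{DCW,RCNB}, and the idea that a weak symmetry-breaking field turns a rotor into an oscillator is old \cite{Anderson,vanWezel}. On the rigorous side, Bogoliubov theory has been established for a trapped gas at fixed atom number \cite{BSS1,BSS2,NT}, where the zero mode is absent. Differences of consecutive ground state energies \cite{Nam,BLMP} and symmetry-breaking sources \cite{DNN} have been treated in the softer mean-field limit. To our knowledge, the zero mode vacuum has not been derived from the total Hamiltonian.

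We give such a derivation below. We first compare the exact ground states of $n$ and $n+1$ atoms, accurately enough to resolve the zero mode. The many-body problem then reduces to a pendulum with controlled errors. This gives the phase fluctuation with its exact coefficient, the zero mode spectrum, the dependence on temperature, and the time evolution of the order parameter.

\section{Interacting Zero Mode Formulation and Its Limitation}

We set $\hbar$, $k_{\mathrm B}$, and twice the atomic mass equal to one. The total Hamiltonian in three dimensions is
\be\label{eq:H}
H=\int\!d^3x\,\psi^\dagger(h_0-\mu)\psi+\frac12\int\!d^3x\,d^3x'\,v(x-x')\,\psi^\dagger(x)\psi^\dagger(x')\psi(x')\psi(x),
\ee
with $h_0=-\nabla^2+\Vex$. The contact interaction of strength $g=8\pi a$ is represented by $v(x)=a^{-2}v_*(x/a)$, where $v_*\ge0$ is bounded, radial, compactly supported, and has unit scattering length. The trap is any $C^3$ function $\Vex\ge0$ such that, for some $\nu>0$,
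\be\label{eq:trap}
\Vex\ge c|x|^\nu-C,\qquad \Vex+|\nabla\Vex|+|\nabla^2\Vex|\le C(1+|x|^\nu).
\ee
We take the GP limit, $N\to\infty$ with $\kappa=gN>0$ fixed. The letters $c$ and $C$ denote positive constants independent of $N$, and $(\cdot,\cdot)$ and $\|\cdot\|$ are the $L^2$ inner product and norm. Integration by parts gives $\|h_0\zeta\|^2\ge\|\nabla^2\zeta\|^2+\|\Vex\zeta\|^2-(\zeta,\zeta\nabla^2\Vex)$. Hence $\|\zeta\|_h=\|\zeta\|+\|h_0\zeta\|$ controls the Sobolev norm $\|\zeta\|_{H^2}$, and with it $\|\zeta\|_\infty$.

Let $u=u_\kappa>0$ minimize $(u,h_0u)+\frac\kappa2\int u^4$ under $\|u\|=1$, and call the minimum $\eGP(\kappa)$. The minimizer is unique and solves the GP equation \cite{LSY},
\be
Du=0,\qquad D=h_0+\kappa u^2-\mu\ge0,\qquad \mu=\mu(\kappa)=\frac{d(\kappa\eGP)}{d\kappa}.
\ee
This fixes $\mu$ in Eq.~(\ref{eq:H}). The operator $L=D+2\kappa u^2$ is strictly positive, so $u$ and $\mu$ are smooth in $\kappa$ by the implicit function theorem. We put $\xi=\sqrt N u$, $\eta=\partial\xi/\partial N$, and $I=\partial\mu/\partial N$, with derivatives at fixed $g$. From $L\eta=I\xi$ and $2(\eta,\xi)=1$, the product $IN=1/[2(u,L^{-1}u)]$ is a positive constant.

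The field is divided as $\psi=\xi+\varphi$ with $\varphi=-iQ\xi+P\eta+\varphi_{\mathrm{ex}}$, where
\be
Q=i\int\!d^3x\,\eta\,(\varphi-\varphi^\dagger),\qquad P=\int\!d^3x\,\xi\,(\varphi+\varphi^\dagger),\qquad [Q,P]=i.
\ee
In Ref.~\cite{NTY}, where $N$ is written $N_0$, the zero mode Hamiltonian is obtained by setting $\varphi_{\mathrm{ex}}=0$ and adding $-\delta\mu P$. The coefficient $\delta\mu$ is fixed by $\avg P=0$. The Gaussian estimate of $\Delta Q$ is
\be\label{eq:alpha}
\alpha=(I/24A)^{1/6},\qquad A=g\int\!d^3x\,\xi^4 .
\ee
Power counting shows why this truncation is not controlled in a trap. One discarded term is $gQ^2\int\xi^3(\varphi_{\mathrm{ex}}+\varphi_{\mathrm{ex}}^\dagger)$, which is of order $N^{-1/6}$ when $Q\sim N^{-1/3}$. In second order it contributes $N^{-1/3}$, as much as the retained term $AQ^4/2$.

To go further we use three known theorems. Let $H_n(\kappa)$ be the $n$-atom Hamiltonian with $g=\kappa/n$ and without the term $-\mu n$. Let $E_n(\kappa)$ be its lowest eigenvalue, $d_n(\kappa)=E_n(\kappa)-n\eGP(\kappa)$, and $N_+(\kappa)$ the number of atoms outside $u_\kappa$.
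\begin{itemize}
\item[(a)] $d_n/n\to0$ uniformly on bounded intervals of $\kappa$ (Theorem 1.1 of Ref.~\cite{LSY}).
\item[(b)] For each $\kappa$, $d_n$ converges with an error bounded by a negative power of $n$. The low excitation energies converge to the Bogoliubov ones, so the gap above $E_n$ has a positive limit (Theorem 1.1 of Ref.~\cite{BSS2}; for the spectrum see also Ref.~\cite{NT}).
\item[(c)] For each $\kappa$, $H_n(\kappa)\ge n\eGP(\kappa)+cN_+(\kappa)-C$ (Theorem 1.1 of Ref.~\cite{BSS1}).
\end{itemize}
Our assumptions imply the hypotheses of these theorems. In particular, the Hilbert-Schmidt condition of Ref.~\cite{BSS2} holds because the heat kernel of $D+\mu$ is dominated by the free one.

Statements (b) and (c) are published for a fixed coupling. A superposition of atom numbers at fixed $g$ involves a range of couplings $gn$, so we need locally uniform constants. Let $\mathcal C_j$ be the set of $\kappa>0$ such that, for all $n'\ge n\ge j$, the gap of $H_n(\kappa)$ is at least $1/j$ and
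\be
|d_n-d_{n'}|\le jn^{-1/j},\qquad N_+(\kappa)\le j\,[H_n(\kappa)-E_n(\kappa)+1].
\ee
Each $\mathcal C_j$ is closed, because $v\in L^{3/2}$ and $u_\kappa$ depend continuously on $\kappa$ at fixed $n$. By (b) and (c) these sets cover $(0,\infty)$. We call $\kappa$ \emph{regular} if it is an interior point of some $\mathcal C_j$. By Baire's theorem, the regular couplings form an open dense subset of $(0,\infty)$.

From now on $\kappa$ is regular and $g=\kappa/N$. We write $H_n=H_n(gn)$ and $E_n=E_n(gn)$, and denote the normalized positive ground state by $\Psi_n$. For a small $c_0>0$ and $|n-N|\le c_0N$, we have uniformly
\begin{gather}
H_n-E_n\ge c\,(1-|\Psi_n\rangle\langle\Psi_n|),\qquad H_n-E_n\ge cN_+(gn)-1,\label{eq:input}\\
E_{n+1}-E_n=\mu(gn)+o(1).\label{eq:rough}
\end{gather}
The last relation holds because $d_n$ converges uniformly near $\kappa$, and hence to a continuous function.

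\section{Treatment of Zero Mode with Total Hamiltonian}

We keep the counter term and the self-consistency condition of Ref.~\cite{NTY}, but discard nothing:
\be
\tilde H=H-\delta\mu P,\qquad \avg P=0 .
\ee
The average is taken in the ground state of $\tilde H$ at $T=0$, and in its Gibbs state at $T>0$. The temperature may depend on $N$ in any way within $0\le T\le(\ln N)^{-2}$. Define $\Omega$ and $z\ge1$ by
\be\label{eq:z}
\Omega=IN^{2/3},\qquad z^3=\coth\frac{z\Omega}{2T},
\ee
so that $z=1$ at $T=0$. We prove the following, where $\simeq$ means that the ratio tends to one.
\begin{itemize}
\item[(i)] For large $N$, exactly one $\delta\mu>0$ gives $\avg P=0$. For this value the ground state is nondegenerate, $\avg Q=0$, and $\|\avg\varphi\|\to0$.
\item[(ii)] The phase fluctuation $\Delta Q=\avg{Q^2}^{1/2}$ and the counter term are
\be\label{eq:main}
\Delta Q\simeq\frac z{\sqrt2}\,N^{-1/3},\qquad \delta\mu\simeq\frac{z^2}2\,IN^{1/3}.
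\ee
\item[(iii)] If $T/\Omega$ is bounded, the $k$th excitation energy of $\tilde H$ is $\simeq kz\Omega$ for each fixed $k\ge1$.
\item[(iv)] If the vacuum at $T=0$ evolves with $H$, then
\be\label{eq:diff}
\avg{\psi(t)}=\xi\,e^{-i\bar t/2-\bar t^{\,2}/4}+o(\sqrt N),\qquad \bar t=IN^{1/3}t,
\ee
in the $L^2$ norm, uniformly for $|t|\le N^{3/4}$.
\end{itemize}

\subsection{Addition of One Atom}

Over a range of $N^{1/3}$ atoms, the chemical potential changes only by an amount of order $N^{-2/3}$. Equation (\ref{eq:rough}) is therefore too coarse. We show that, for $|n-N|\le c_0N$,
\be\label{eq:key}
|E_{n+1}-E_n-\mu(gn)|+\|\chi_n-u_{gn}\|+\|\Psi_{n+1}-u_{gn}\otimes\Psi_n\|^2\le CN^{-4/5},
\ee
where $\chi_n(x)=(\Psi_n,\Psi_{n+1}(x,\cdot))$.

In this subsection $\kappa$ stands for $gn$, and $u$, $\mu$, $D$, $L$, $N_+$ refer to this coupling. The added atom has coordinate $x$, and $\Av$ is the average over $x_1,\dots,x_n$ with weight $\Psi_n^2$. We write $\rho_n$ for the one-particle probability density of $\Psi_n$, $p_j$ for the projection of atom $j$ on $u$, and $q_j=1-p_j$. We also put
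\be
\ell=N^{-1/5},\qquad \epsilon=\ell^2=(N\ell)^{-1/2}=N^{-2/5}.
\ee

We begin with three properties of $\Psi_n$. First, its $k$-particle probability densities are bounded by $C$ for $k\le3$. Indeed, all potentials are nonnegative, so the Trotter formula gives the pointwise bound
\[
\Psi_n\le e^{E_n}\bigl(e^{\nabla_1^2+\dots+\nabla_k^2}\otimes e^{-H_{n-k}}\bigr)\Psi_n .
\]
Thus $\|\Psi_n(x_1,\dots,x_k,\cdot)\|\le Ce^{E_n-E_{n-k}}\le C$.

Second, $(\Psi_n,N_+\Psi_n)\le C$ by Eq.~(\ref{eq:input}). This implies, for any bounded $G$,
\be\label{eq:ap1}
\|q_1\Psi_n\|+\|\rho_n-u^2\|\le\frac C{\sqrt N},\qquad
\Bigl\|\sum_j[G(x_j)-(u,Gu)]\Psi_n\Bigr\|\le C\sqrt N\|G\|_\infty .
\ee
For the density we used $\|\sqrt{\rho_n}-u\|\le2\|q_1\Psi_n\|$ and the boundedness of $\rho_n$ and $u$. For the sum we inserted $p_j+q_j$ on both sides of each term. The $pp$ part vanishes, and the other parts are bounded by $C\|G\|_\infty\sqrt n\,\|(N_++1)^{1/2}\Psi_n\|$.

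Third, let $H'$ be the Hamiltonian of all atoms but the second. It commutes with $q_2$, and $E_{n-1}\le H'\le H_n$. Therefore
\[
(n-1)\|\nabla_1q_2\Psi_n\|^2\le(q_2\Psi_n,H'q_2\Psi_n)\le E_n-E_{n-1}+E_{n-1}\|q_2\Psi_n\|^2 .
\]
Since $E_n\le CN$, we have
\be\label{eq:ap2}
\|\nabla_1\Psi_n\|\le C,\qquad \|\nabla_1q_2\Psi_n\|\le CN^{-1/2}.
\ee

We next build an approximate ground state for $n+1$ atoms. Let $f_0$ solve $(-2\nabla^2+v)f_0=0$ with $f_0\to1$ at infinity. Then $0\le1-f_0\le a/|x|$, with $1-f_0=a/|x|$ beyond the range of $v$, and $w=vf_0\ge0$ has integral $g$. Let $0\le\vartheta\le1$ be a smooth even function that equals one on $[-\frac12,\frac12]$ and vanishes outside $[-1,1]$. As in Ref.~\cite{NT}, we truncate the scattering solution,
\be
\omega=(1-f_0)\,\vartheta(|x|/\ell),\qquad U=2\nabla^2\omega+w .
\ee
The function $U$ is supported in $\ell/2\le|x|\le\ell$, and
\be\label{eq:omega}
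\int U=g,\quad |U|\le\frac C{N\ell^3},\quad \|\omega\|_1\le\frac{C\ell^2}N,\quad \|\omega\|_{3/2}\le\frac{C\ell}N,\quad \|\omega\|^2\le\frac{C\ell}{N^2}.
\ee
We write $\omega_j=\omega(x-x_j)$, and likewise for other pair functions. For real $\zeta$ with $\|\zeta\|_h\le C$, define
\be
\Phi_\zeta=\zeta(x)(1-S)\Psi_n,\qquad S=\sum_{j=1}^n\omega_j .
\ee
A trial function of this kind was used for an upper bound in Ref.~\cite{LSY}. Here we use it to solve the eigenvalue equation approximately. The density bounds give, for every $x$,
\be\label{eq:S}
\Av S^2\le C(n\|\omega\|^2+n^2\|\omega\|_1^2)\le C\epsilon^2 .
\ee

Let $\cA=H_{n+1}-E_n-\mu$ act on functions $Y$ that are symmetric in $x_1,\dots,x_n$, and put
\be
\|Y\|_*^2=(Y,(\cA+\mu+1)Y)\ge\|Y\|^2+\|\nabla_xY\|^2+\sum_j(Y,v_jY).
\ee
Differentiation gives, with $J=\sum_j\omega_j\nabla_j\Psi_n$,
\begin{align}
\cA\Phi_\zeta-(D\zeta)\Psi_n=\Bigl[&-S(h_0-\mu)\zeta+2\nabla\zeta\cdot\nabla_xS-\zeta\sum_jv_j(S-\omega_j)\notag\\
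&+\zeta\Bigl(\sum_jU_j-\kappa u^2\Bigr)\Bigr]\Psi_n-2\zeta\,\nabla_x\!\cdot J .
\end{align}
We claim that
\be\label{eq:res}
|(Y,\cA\Phi_\zeta-(D\zeta)\Psi_n)|\le C\epsilon\|Y\|_* ,
\ee
and check the five terms in turn. The first two obey this bound by Eq.~(\ref{eq:S}), after an integration by parts in $x$ in the second. For the third we apply the Schwarz inequality with weight $v_j$. The three-particle density bound gives
\be\label{eq:three}
\int\!d^3x\,\zeta^2\,\Av\sum_jv_j(S-\omega_j)^2\le Cn\|v\|_1\epsilon^2\le C\epsilon^2 .
\ee

For the last two terms we use the fact that multiplication by $\zeta$ is bounded on $H^1(\mathbb R^3)$. A Fourier transform in $x$ and Eq.~(\ref{eq:ap1}), with a plane wave for $G$, give
\be
\Av\Bigl\|\sum_jU_j-nU*u^2\Bigr\|_{H^{-1}}^2\le CN\|U\|_{H^{-1}}^2\le CN\|U\|_{6/5}^2\le\frac C{N\ell}=C\epsilon^2 .
\ee
Any radial function $W$ of range $r$ satisfies
\be\label{eq:conv}
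\Bigl\|W*G-G\int W\Bigr\|\le Cr^2\|W\|_1\|G\|_{H^2},
\ee
so that $\|nU*u^2-\kappa u^2\|\le C\epsilon$. This settles the fourth term. For the fifth it suffices to bound $\|J\|$. Integrate over $x$ first, and note that $\omega*\omega\le\|\omega\|^2$ has range $2\ell$. With $\Psi_n=p_2\Psi_n+q_2\Psi_n$ and Eq.~(\ref{eq:ap2}),
\begin{align}
\|J\|^2&\le\|\omega\|^2\Bigl[n\|\nabla_1\Psi_n\|^2+n^2\!\int_{|x_1-x_2|\le2\ell}|\nabla_1\Psi_n|^2\Bigr]\notag\\
&\le C\ell\,(N^{-1}+\ell^3)\le C\epsilon^2 .
\end{align}
Equation (\ref{eq:res}) follows.

Now take $\zeta=u$, for which $D\zeta=0$. On totally symmetric functions, $\cA$ has the lowest eigenvalue $\lambda=E_{n+1}-E_n-\mu=o(1)$, and all its other eigenvalues exceed $c$. Let $Y'$ be the part of the symmetrization of $\Phi_u$ that is orthogonal to $\Psi_{n+1}$. Then
\[
c\|Y'\|_*^2\le(Y',\cA Y')=(Y',\cA\Phi_u)\le C\epsilon\|Y'\|_* ,
\]
so $\|Y'\|\le C\epsilon$. Moreover $\|\Phi_u-u\Psi_n\|\le C\epsilon$, and the symmetrization of $u\Psi_n$ has squared norm $1-(\Psi_n,N_+\Psi_n)/(n+1)$. Hence $u\Psi_n$ is within $C\epsilon$ of a multiple of $\Psi_{n+1}$. Both functions are positive and normalized, so
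\be\label{eq:Z}
Z=\Psi_{n+1}-u\Psi_n\quad\text{satisfies}\quad\|Z\|\le C\epsilon .
\ee
Testing Eq.~(\ref{eq:res}) with $\Psi_{n+1}$ gives $|\lambda|\le C\epsilon$. Testing it with $Y=\Psi_{n+1}-\Phi_u$ gives $\|Y\|_*^2\le C\epsilon\|Y\|_*$, that is, $\|Y\|_*\le C\epsilon$.

To gain the second power of $\epsilon$ we return to a general $\zeta$, and put $s=\Av S=n\,\omega*\rho_n$. Insert $\Psi_{n+1}=\Phi_u+Y$ in the right side of $\lambda(\Psi_{n+1},\Phi_\zeta)=(\Psi_{n+1},\cA\Phi_\zeta)$. By Eq.~(\ref{eq:res}),
\be\label{eq:second}
\lambda(u,\zeta)=(\Phi_u,\cA\Phi_\zeta)+(\chi_n-u+su,D\zeta)+O(\epsilon^2).
\ee
Let $\Xi=\nabla u\cdot\nabla\zeta+(\Vex-\mu)u\zeta$. Integration by parts and the equation for $\Psi_n$ give
\begin{align}
(\Phi_u,\cA\Phi_\zeta)&=\int\!d^3x\,\bigl[\Xi\,\Av(1-S)^2+u\zeta\,\Av\Sigma\bigr],\\
\Sigma&=(1-S)\nabla_x^2S+\sum_j|\nabla\omega_j|^2+(1-S)^2\sum_jv_j\notag\\
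&=\sum_j\bigl[w+\nabla^2\omega-\omega U+\tfrac12\nabla^2(\omega^2)\bigr]_j-\sum_{j\ne k}W_j\omega_k+\sum_jv_j(S-\omega_j)^2,\label{eq:Sigma}
\end{align}
where $W=(U+3w)/2$ has integral $2g$. Here $\Av(1-S)^2=1-2s+O(\epsilon^2)$, and the last sum contributes $O(\epsilon^2)$ as in Eq.~(\ref{eq:three}). In the first sum, $n\|\omega U\|_1$ and $n\|\omega\|^2$ are $O(\epsilon^2)$, and $w$ has range $C/N$. Moving the Laplacians onto $u\zeta$ and using Eq.~(\ref{eq:conv}), we find that this sum contributes
\[
\kappa\int\rho_nu\zeta+\int s\,\nabla^2(u\zeta)+O(\epsilon^2).
\]

The double sum contributes $-(\Psi_n,K\Psi_n)$, with $K(x_1,x_2)=n(n-1)\int d^3x\,u\zeta\,W_1\omega_2$. By Eq.~(\ref{eq:omega}), $|K|\le K_0(x_1-x_2)$ with $\|K_0\|_1\le C\ell^2$ and $\|K_0\|_{3/2}\le C\ell$. The boundedness of $u$, the Sobolev inequality, and Eq.~(\ref{eq:ap2}) give
\[
\|p_2K_0p_2\|\le C\ell^2,\qquad (q_2\Psi_n,K_0\,q_2\Psi_n)\le C\ell/N .
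\]
By the Schwarz inequality, replacing $K$ by $p_2Kp_2$ costs at most $C\ell^{3/2}N^{-1/2}=C\epsilon^2$. Inserting $p_1$ on both sides then costs $C\ell^2N^{-1/2}$. With Eqs.~(\ref{eq:ap1}) and (\ref{eq:conv}),
\[
(\Psi_n,K\Psi_n)=n^2\!\int u\zeta\,(W*u^2)(\omega*u^2)+O(\epsilon^2)=2\kappa\int su^3\zeta+O(\epsilon^2).
\]

The GP equation implies $\int\Xi=-\kappa\int u^3\zeta$ and $\nabla^2(u\zeta)-2\Xi-2\kappa u^3\zeta=-uD\zeta$. All terms containing $s$ therefore cancel in Eq.~(\ref{eq:second}), which becomes
\be\label{eq:lin}
\lambda(u,\zeta)=(\chi_n-u,D\zeta)+\kappa\int(\rho_n-u^2)u\zeta+O(\epsilon^2).
\ee
It remains to eliminate $\rho_n$. For bounded real $G$, let $\bar G=n^{-1}\sum_j[G(x_j)-(u,Gu)]$. By the symmetry of $\Psi_{n+1}$ and Eqs.~(\ref{eq:ap1}) and (\ref{eq:Z}),
\[
\int G(\rho_{n+1}-\rho_n)=2(Z,\bar Gu\Psi_n)+(Z,\bar GZ)=O(\epsilon^2)\|G\|_\infty .
\]
On the other hand, $\rho_{n+1}=u^2+2u(\chi_n-u)+\|Z(x,\cdot)\|^2$. With $G=u\zeta$, Eq.~(\ref{eq:lin}) reads $\lambda(u,\zeta)=(\chi_n-u,L\zeta)+O(\epsilon^2)$. Choosing $\zeta=L^{-1}f$ with any real normalized $f$, we obtain
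\be
\|\chi_n-u-\lambda L^{-1}u\|\le C\epsilon^2 .
\ee
Finally, $(u,\chi_n-u)=-\|Z\|^2/2$ and $(u,L^{-1}u)\ge c$. Hence $\lambda=O(\epsilon^2)$, and Eq.~(\ref{eq:key}) is proved.

\subsection{Spectrum of Zero Mode}

From here on $u$, $\mu$, and $N_+$ refer again to $\kappa=gN$. Write $n=N+m$ and $\Delta_m=E_n-E_N-\mu m$. Then
\begin{align}
\Delta_m&=\tfrac12Im^2+O(|m|N^{-4/5}+|m|^3N^{-2})&&(|m|\le c_0N),\label{eq:near}\\
\Delta_m&\ge c\,(n+N)&&(|m|>c_0N).\label{eq:far}
\end{align}
The first line is obtained by summing Eq.~(\ref{eq:key}). For bounded $n/N$, the second follows from (a) and the strict convexity of $\kappa\eGP(\kappa)$. For large $n/N$, note that $E_n/n$ is nondecreasing in $n$ because $v\ge0$, and that $\eGP(\kappa)\to\infty$ as $\kappa\to\infty$. Hence $E_n\ge(\mu+1)n$ for $n\ge CN$, while $E_N\le\mu N$.

Let $\hat N$ be the number operator and $b=\int u\psi$. With $B_1=i(b-b^\dagger)/2$ and $B_2=(b+b^\dagger)/2-\sqrt N$, we have the identity
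\be\label{eq:P}
P=\hat N-N-\int\!d^3x\,\varphi^\dagger\varphi=\hat N-N-\bigl(B_1^2+B_2^2+N_+-\tfrac12\bigr).
\ee
Thus the counter term is a shift of the chemical potential plus a positive term that pins the phase. We introduce the scales
\be
\cE=\max(\Omega,T),\qquad R=\sqrt{\cE/I},\qquad \sigma=\sqrt{N/R^3},\qquad \tau=T/\cE .
\ee
They satisfy $N^{1/3}\le R=o(\sqrt N)$ and $\max(\sigma,\tau)=1$. For $y_0,y_1,y_2\in[\frac18,4]$, define
\begin{align}
\cG_0&=1+\frac{y_0^2}2+\frac{H-E_N+\mu N}{\cE}-y_0\frac{\hat N-N}R,\\
\cG&=\cG_0+\frac{y_1B_1^2+y_2(B_2^2+N_+)}R .
\end{align}
When all the $y_i$ equal $y=\delta\mu/(IR)$, the operator $\cE\cG$ is $\tilde H$ up to a constant. We keep them independent in order to obtain averages by differentiation. All estimates below are uniform in the $y_i$.

In the $n$-atom sector, $\cG_0=(H_n-E_n)/\cE+\gamma_m$ with a number $\gamma_m$. After decreasing $c_0$ if necessary, Eqs.~(\ref{eq:near}) and (\ref{eq:far}) give
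\begin{align}
\gamma_m&\simeq1+\tfrac12(m/R-y_0)^2&&(|m|\le N^{3/5}),\notag\\
\gamma_m&\ge c\,(1+m^2/R^2)&&(|m|\le c_0N),\label{eq:gamma}\\
\cE\gamma_m&\ge c\,(n+N)&&(|m|>c_0N).\notag
\end{align}
For $|m|\le c_0N$ we have $\|u_{gn}-u\|\le C|m|/N$, and so $N_+\le2N_+(gn)+Cm^2/N$. Let $\Pi_M$ project on the span of the $\Psi_{N+m}$ with $|m|\le M\le c_0N$. Equations (\ref{eq:input}) and (\ref{eq:gamma}) yield
\be\label{eq:coer}
1-\Pi_M\le C\bigl(\cE+R^2/M^2\bigr)\cG_0,\qquad N_+\le C(1+\cE\cG_0).
\ee

We compare $\cG$ with the pendulum
\be
\cG_{\mathrm p}=1+\frac12\Bigl(-\frac iR\frac d{d\theta}-y_0\Bigr)^2+\frac NR\bigl[y_1\sin^2\theta+y_2(1-\cos\theta)^2\bigr]
\ee
on the circle. Let $\Gamma$ be the contraction that maps $e^{im\theta}/\sqrt{2\pi}$ to $\vartheta(m/N^{3/5})\Psi_{N+m}$. For $|m|\le2N^{3/5}$, Eq.~(\ref{eq:key}) gives $\|\Psi_{n+1}-u\Psi_n\|\le CN^{-2/5}$. Therefore $b\Psi_{n+1}-\sqrt N\Psi_n$ and $b^\dagger\Psi_n-\sqrt N\Psi_{n+1}$ have norms $O(N^{1/10})$. Errors in different sectors are orthogonal, so in operator norm
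\be\label{eq:inter}
\|b\Gamma-\sqrt N\,\Gamma e^{-i\theta}\|+\|b^\dagger\Gamma-\sqrt N\,\Gamma e^{i\theta}\|\le CN^{1/10}.
\ee
With this accuracy $\Gamma$ and $\Gamma^\dagger$ exchange $B_1$ with $\sqrt N\sin\theta$, and $B_2$ with $\sqrt N(\cos\theta-1)$. Also $\Gamma^\dagger N_+\Gamma\le CN^{1/5}$. Since $N^{1/5}/R\to0$ and $\cG,\cG_{\mathrm p}\ge c$, it follows that
\be\label{eq:compare}
\Gamma^\dagger\cG\,\Gamma\le[1+o(1)]\,\cG_{\mathrm p},\qquad \Gamma\cG_{\mathrm p}\Gamma^\dagger\le[1+o(1)]\,\cG .
\ee
Furthermore, $1-\Gamma^\dagger\Gamma\le CN^{-1/5}\cG_{\mathrm p}$, and $1-\Gamma\Gamma^\dagger\le C(\ln N)^{-2}\cG$ by Eq.~(\ref{eq:coer}). Put $\Lambda=(\ln N)^{3/2}$. The min-max principle now shows that the $k$th eigenvalues of $\cG$ and $\cG_{\mathrm p}$ have ratio $1+o(1)$, uniformly, whenever one of them is below $2\Lambda$.

The same argument compares $\cG_{\mathrm p}$ with the oscillator on the line whose potential is $y_1N\theta^2/R$. One replaces $\Gamma$ by multiplication with $\vartheta(N^{1/10}\theta)$. The two potentials have ratio $1+o(1)$ on the support of this function, and both exceed $cN^{3/10}$ where it differs from one. Its derivative, divided by $R$, tends to zero. The eigenvalues of $\cG$ are therefore
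\be\label{eq:levels}
\lambda_k\simeq1+\sigma\sqrt{2y_1}\,\bigl(k+\tfrac12\bigr),\qquad k=0,1,\dots,
\ee
uniformly, as long as either side is below $\Lambda$.

For the higher levels we need only
\be\label{eq:trace}
\Tr e^{-\cG/4}\le\Tr e^{-\beta_0\cE\cG_0}\le N^C,\qquad \beta_0=C_1\ln N,
\ee
with a large constant $C_1$. The first inequality holds because $\beta_0\cE\to0$. For the second, let $|m|\le c_0N$ and $q=1-|u_{gn}\rangle\langle u_{gn}|$. From $h_0\ge qh_0q/2-C$ we get $H_n-E_n\ge\frac12\sum_j(qh_0q)_j-CN$. Adding $1/N$ times this to Eq.~(\ref{eq:input}) gives
\[
H_n-E_n\ge c\sum_j[q(1+h_0/N)q]_j-C .
\]
By the ideal gas formula, this sector contributes at most $\exp(C\beta_0+2e^{-c\beta_0}\Tr e^{-h_0/N})$. This is bounded by a power of $N$, since $\Tr e^{-h_0/N}\le CN^{3/2+3/\nu}$ by Eq.~(\ref{eq:trap}) and the Golden-Thompson inequality. In the remaining sectors, $\cE\cG_0$ exceeds both $c(n+N)$ and $\sum_j(h_0)_j-C(n+N)$. It thus exceeds $c\sum_j(1+h_0)_j$, and these sectors contribute a bounded amount in total.

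\subsection{Self-Consistent Vacuum and Phase Fluctuation}

Let $F(\cG)=-\tau\ln\Tr e^{-\cG/\tau}$, understood as $\lambda_0$ when $\tau=0$. By Eq.~(\ref{eq:trace}), the levels above $\Lambda$ add at most $N^Ce^{-3\Lambda/4\tau}$ to the trace, which is negligible beside $e^{-\lambda_0/\tau}$. The same holds for the oscillator, as $\sigma\ge N^{-1/4}$. The mean energy of the oscillator is bounded, so a uniform relative change $o(1)$ of its levels changes its free energy by $o(1)$. Hence
\be\label{eq:F}
F(\cG)=1+\tau\ln\Bigl(2\sinh\frac{\sigma\sqrt{2y_1}}{2\tau}\Bigr)+o(1).
\ee
The same evaluation applies to $\cG/2$, and the concavity of $F$ gives $\avg\cG\le2[F(\cG)-F(\cG/2)]\le C$.

The function $F(\cG)-y_0^2/2$ is concave in $(y_0,y_1,y_2)$. The explicit term in Eq.~(\ref{eq:F}) has second derivatives bounded uniformly for $\sigma,\tau\le1$. By the usual comparison of difference quotients \cite{Griffiths}, Eq.~(\ref{eq:F}) may therefore be differentiated. At $y_i=y\in[\frac14,2]$ we obtain
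\be\label{eq:avg}
\frac{\avg{\hat N}-N}R=y+o(1),\qquad \frac{\avg{B_1^2}}R=\Theta(y)+o(1),\qquad \frac{\avg{B_2^2+N_+}}R=o(1),
\ee
where
\be
\Theta(y)=\frac\sigma{2\sqrt{2y}}\coth\frac{\sigma\sqrt{2y}}{2\tau}.
\ee
Equation (\ref{eq:P}) now gives $\avg P/R=y-\Theta(y)+o(1)$. The function $y-\Theta(y)$ has slope at least one. Its zero $y_*$ lies in $[\frac12,1]$, because $\max(1,1/x)\le\coth x\le1+1/x$ and $\max(\sigma,\tau)=1$.

For every $\delta\mu>0$, the operator $\tilde H$ has discrete spectrum and a nondegenerate ground state. The latter follows from the Perron-Frobenius theorem, since $-\delta\mu P$ couples neighboring number sectors through a negative kernel. Consequently $\avg P$ is continuous in $\delta\mu$, also at $T=0$. It is strictly increasing, because its derivative is the static susceptibility of $P$, and $P$ has no eigenvector. There is thus exactly one positive solution of $\avg P=0$, and it has $y=y_*+o(1)$.

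With $y_*R=z^2N^{1/3}/2$, the equation $y_*=\Theta(y_*)$ becomes Eq.~(\ref{eq:z}). This gives $\delta\mu$ in Eq.~(\ref{eq:main}). The level spacing in Eq.~(\ref{eq:levels}) becomes $\cE\sigma\sqrt{2y_*}=z\Omega$. This proves (iii), since $\sigma\ge c$ when $T/\Omega$ is bounded.

The operator $\tilde H$ is real, while $Q$ and $B_1$ are imaginary, so $\avg Q=\avg{B_1}=0$. We have $\eta=N^{-1/2}(u/2+\kappa\,\partial_\kappa u)$ with $\partial_\kappa u\perp u$, and hence $(\sqrt NQ-B_1)^2\le C(N_++1)$. By Eq.~(\ref{eq:avg}), $\avg{Q^2}\simeq y_*R/N$, which completes (ii). The two limits of the result are
\be
\Delta Q\simeq\frac{N^{-1/3}}{\sqrt2}\quad(T/\Omega\to0),\qquad
\Delta Q\simeq\Bigl(\frac T{2IN^2}\Bigr)^{1/4}\quad(T/\Omega\to\infty).
\ee

To complete (i), we check that $\|\avg\varphi\|\to0$. The component along $u$ vanishes, because $\avg P=\avg{B_1}=0$. For real normalized $f\perp u$, let $\psi_f=\int f\psi$ and $M=(R\sqrt N)^{1/2}$. Equation (\ref{eq:coer}) and $\avg\cG\le C$ give $\avg{1-\Pi_M}\to0$ and $\avg{N_+}\le C$. Also $\|\psi_f^\dagger\Pi_M\|\le C$. By the Schwarz inequality,
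\be
|\avg{\psi_f}|\le\|\Pi_M\psi_f\Pi_M\|+C\avg{1-\Pi_M}^{1/2}.
\ee
The only matrix elements in the first term are $\sqrt{n+1}\,(f,\chi_n)$. By Eq.~(\ref{eq:key}) they are $O(M/\sqrt N+N^{-3/10})$, which tends to zero uniformly in $f$.

\subsection{Phase Diffusion}

At $T=0$ we have $R=N^{1/3}$ and $y\to\frac12$, so the two lowest levels of $\cG$ tend to $\frac32$ and $\frac52$. Consider
\be
\Phi_0=\sum_m\vartheta(m/N^{3/5})\,r_m\Psi_{N+m},\qquad r_m=(\pi R^2)^{-1/4}e^{-(m/R-1/2)^2/2}.
\ee
Its norm tends to one, and $(\Phi_0,\cG\Phi_0)\le\frac32+o(1)$ by Eq.~(\ref{eq:compare}). It therefore differs from the vacuum by $o(1)$ in norm. Both states have mean atom number $O(N)$, which $H$ conserves. Replacing the vacuum by $\Phi_0$ thus changes $\avg{b(t)}$ by $o(\sqrt N)$ at all times.

For $|m|\le N^{3/5}$, Eq.~(\ref{eq:key}) gives $\Delta_{m+1}-\Delta_m=Im+O(N^{-4/5})$. With Eq.~(\ref{eq:inter}), we find for $|t|\le N^{3/4}$
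\be
\frac{\avg{b(t)}}{\sqrt N}=\sum_mr_mr_{m+1}e^{-iImt}+o(1)=\int\frac{dx}{\sqrt\pi}\,e^{-(x-1/2)^2-i\bar tx}+o(1).
\ee
The Riemann sum converges uniformly because $\bar t/R\to0$, and the integral equals $e^{-i\bar t/2-\bar t^{\,2}/4}$. The part of $\avg{\psi(t)}$ orthogonal to $u$ has squared norm at most $\avg{N_+(t)}$. This stays bounded by Eq.~(\ref{eq:coer}), since $\cG_0$ commutes with $H$. This proves (iv).

The mechanism is the dephasing of Refs.~\cite{LY,WWG}. The vacuum is stationary only as long as the counter term, which breaks the gauge symmetry explicitly, is present. Under $H$ alone, its narrow number distribution delays the loss of the phase until $t\sim2/(IN^{1/3})\propto N^{2/3}$.

\subsection{Homogeneous System}

The zero mode Hamiltonian of Ref.~\cite{NTY} for a homogeneous system provides a check. There the zero mode occupies the constant orbital alone, and $\mu=IN$. Up to a constant, that Hamiltonian is
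\be
\frac I2\,b^\dagger b^\dagger bb-IN\,b^\dagger b-\delta\mu P .
\ee
The preceding argument applies, with number states for $\Psi_n$, with $N_+=0$, and with $\Delta_m=Im(m-1)/2$. Since $A=IN^2$ in Eq.~(\ref{eq:alpha}), we obtain at $T=0$
\be
\frac{\Delta Q}\alpha\to\frac{24^{1/6}}{\sqrt2}=3^{1/6}=1.2009\ldots
\ee
This explains the ratio of about $1.20$ found numerically in Ref.~\cite{NTY}.

\section{Summary}

We have derived the self-consistent zero mode vacuum from the total Hamiltonian of a trapped Bose gas. The exponent $-1/3$ of Ref.~\cite{NTY} survives the coupling to the excited modes. The exact coefficient is $1/\sqrt2$, without the trap dependence of the Gaussian estimate. The low levels are equidistant, with spacing $N^{2/3}\partial\mu/\partial N$ at zero temperature, in contrast to the $(k+\frac12)^{4/3}$ law of the quartic oscillator estimate \cite{NKTY}. Temperature enters through the single equation (\ref{eq:z}). The phase is not stationary under the gauge-invariant Hamiltonian, and decays according to Eq.~(\ref{eq:diff}).

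The proof covers the three-dimensional GP limit at temperatures $T\le(\ln N)^{-2}$. The restriction to regular couplings arises only because we use the theorems of Refs.~\cite{BSS1,BSS2} as published, at fixed coupling. We expect every $\kappa>0$ to be regular, but have not proved it. The coefficient refers to the counter term $-\delta\mu P$ with the GP value of $\mu$, and further counter terms such as those of Ref.~\cite{NKTY} may change it. Couplings that grow with $N$, and temperatures at which the Bogoliubov modes are populated, remain to be treated.

\end{document}
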